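\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\g{\gamma}
\def\s{\sigma}
\def\t{\tau}
\def\La{\Lambda}
\def\<{\langle}
\def\>{\rangle}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\CS}{\mathcal S}
\newcommand{\CZ}{\mathcal Z}
\newcommand{\CE}{\mathcal E}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\leng}{length}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title{Supersingular abelian varieties with extra automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
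\keywords{Supersingular abelian varieties, Oort's conjecture, affine Deligne--Lusztig varieties}

\begin{abstract}
In this paper, we determine the dimension of the locus of principally polarized supersingular abelian varieties with an automorphism other than $\pm1$, for every dimension $g\ge2$ and every characteristic $p$. Oort's conjecture asks whether this locus has positive codimension in the supersingular locus. We prove that the codimension is $\fl{g/2}$ for odd $p$ and $\fl{g/2}-1$ for $p=2$, except that it drops by one more when $(g,p)=(4,3)$, $(4,2)$ or $(6,2)$. In particular, the conjecture fails exactly when $p=2$ and $g\le4$.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection{Motivation}
Let $\CS_g$ be the moduli space of principally polarized supersingular abelian varieties of dimension $g\ge2$ in characteristic $p$. By Li and Oort \cite{LO}, it has pure dimension $\fl{g^2/4}$. We consider the closed subset
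$$\CZ_g=\{(A,\lambda)\in\CS_g\mid \Aut(A,\lambda)\ne\{\pm1\}\}.$$
Oort \cite[Problem 4]{EMO} conjectured that $\CZ_g$ contains no irreducible component of $\CS_g$.

For odd $p$, the conjecture was proved for $g=2$ by Ibukiyama \cite{Ib} and by Karemaker and Pries \cite{KP}, for $g=3$ by Karemaker, Yobuko and Yu \cite{KYY}, and for $g=4$ by Dragutinovi\'c \cite{Dr}. It fails for $(g,p)=(2,2)$ and $(3,2)$, see \cite{Ib,KYY}. Arbitrary $g$ was treated recently by Viehmann \cite{Vi26} and by Karemaker and Yu \cite{KY1,KY2}.

The conjecture only asks whether the codimension of $\CZ_g$ is positive, and it leaves open the problem of computing this number. Shimada and Takamatsu \cite{ST} showed that it is at least $2$ when $g\ge4$ and $p\ge5$; see the account in \cite[\S1]{Sh}. In the other direction, the products with an elliptic curve form a subset of $\CZ_g$ of dimension $\fl{(g-1)^2/4}$, that is, of codimension $\fl{g/2}$.

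The works \cite{Vi26,KY1,ST} study automorphism groups along particular strata of $\CS_g$. We fix an automorphism and bound the set of all Dieudonn\'e lattices that it preserves. The difficulty lies with automorphisms of $p$-power order, since such lattices need not split along the eigenspaces.

\subsection{Main result}
Set
$$\epsilon(g,p)=\begin{cases}
2&\text{if }p=2\text{ and }g\in\{4,6\},\\
1&\text{if }p=2\text{ and }g\notin\{4,6\},\text{ or if }(g,p)=(4,3),\\
0&\text{otherwise.}
\end{cases}$$

\begin{theorem}\label{main}
For every $g\ge2$ and every prime $p$, we have
$$\codim(\CZ_g,\CS_g)=\fl{g/2}-\epsilon(g,p).$$
Equivalently, $\dim\CZ_g=\fl{(g-1)^2/4}+\epsilon(g,p)$.
\end{theorem}

By uniformization, the problem concerns fixed point sets in a basic affine Deligne--Lusztig variety. The proof rests on three tools:
\begin{itemize}
\item a fibration which lowers $g$ by two;
\item an exact description of the fixed points in its fibers;
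\item the excess function, which compares a dimension with that of the product locus.
\end{itemize}

The fibration is an instance of the reduction to Levi subgroups used by G\"ortz, Haines, Kottwitz and Reuman \cite{GHKR} in their work on the dimension formula. Its fibers have dimension $g-1$. In Proposition \ref{prop:fixed} we describe the fixed points of an automorphism of order $p$ in each fiber by a small Dieudonn\'e module of finite length. Usually they have positive codimension in the fiber, and then the excess does not grow. Since the fibration can be applied $\fl{g/2}$ times, this explains the main term. In characteristic $2$ there are fibers in which nothing is lost, and we show that they are governed by vertex lattices. To start the induction, we use the dimension formula for unramified groups and a theorem of Rapoport, Terstiege and Wilson \cite{RTW}.

We record two consequences.
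\begin{itemize}
\item For odd $p$ and $(g,p)\ne(4,3)$, no family with extra automorphisms has larger dimension than the locus of products.
\item Oort's conjecture holds if and only if $(g,p)\notin\{(2,2),(3,2),(4,2)\}$. Apart from the pair $(2,3)$, we use no earlier case of the conjecture.
\end{itemize}

To our knowledge, the exception $(4,2)$ has not been recorded, and this pair has been counted among the positive cases (cf.\ \cite{KY1,Vi26}; we have not compared with the latest versions of these preprints). For this reason we give a second, direct verification of it in \S\ref{sec:42}.

\section{Preliminary}

\subsection{Dieudonn\'e lattices}\label{sec:lattices}
Let $k$ be an algebraically closed field of characteristic $p$. The dimension of $\CZ_g$ does not depend on $k$, and we take $k$ uncountable. Let $W=W(k)$, $L=W[1/p]$, and let $\s$ be the Frobenius of $L$.

By a \emph{polarized isocrystal of genus $g$} we mean an isocrystal $(N,F)$ of dimension $2g$ over $L$ with all slopes $1/2$, together with a nondegenerate alternating form $\psi$ such that
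$$\psi(Fx,y)=\psi(x,Vy)^\s,\qquad V=pF^{-1}.$$
It is determined up to isomorphism by $g$. We write $M^\vee$ for the dual of a lattice $M$ and $f^*$ for the adjoint of an endomorphism $f$. A \emph{Dieudonn\'e lattice} is a lattice stable under $F$ and $V$. Let $X(N)$ be the set of self-dual Dieudonn\'e lattices. For an automorphism $\g$ of $(N,F,\psi)$, let $X(N)^\g$ be its fixed point set.

The operator $\t=V^{-1}F$ is $\s^2$-linear of slope zero. A $\t$-stable lattice has a basis of $\t$-fixed vectors, and there are countably many such lattices. In a two-dimensional isocrystal of slope $1/2$, every Dieudonn\'e lattice has the form $We+WFe$ with $\t e=e$.

All the sets below are countable unions of constructible subsets of perfect varieties. These varieties lie in Witt vector affine Grassmannians (see \cite{Zhu,BS}) or in groups $N/M$. All the maps below become morphisms after such a decomposition. As $k$ is uncountable, dimension is well defined for these sets, the dimension of a countable union is the supremum of the dimensions, and the usual theorems on fiber dimensions apply.

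\subsection{Uniformization}
Let $(A,\lambda)\in\CS_g(k)$, with rational covariant Dieudonn\'e module $N$. Set
$$\Gamma_A=\{\g\in\End(A)[1/p]\mid \g^*\g=1\}.$$
This is a countable group. Each $M\in X(N)$ defines a principally polarized abelian variety $A_M$ with a $p$-power quasi-isogeny to $A$. The fibers of $M\mapsto A_M$ are the $\Gamma_A$-orbits, and the automorphism group of the polarized variety $A_M$ is the stabilizer of $M$. The images of finitely many such maps cover $\CS_g$; see \cite[Theorem 6.30]{RZ}. Hence
\begin{equation}\label{eq:unif}
\dim\CZ_g=\max\dim X(N)^\g,
\end{equation}
where the maximum is over all $(A,\lambda)$ and all $\g\in\Gamma_A-\{\pm1\}$ of finite order.

\subsection{Two known dimension bounds}
The first is a consequence of the dimension formula of \cite{GHKR,Vi06,Ha}, in the mixed characteristic form of \cite[Theorem 3.1]{Zhu}.

\begin{theorem}\label{thm:dim}
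Let $G$ be a connected reductive group over the ring of integers of a $p$-adic field, let $\mu$ be a dominant cocharacter, and let $\rho$ be the half sum of the positive roots. Then every affine Deligne--Lusztig variety $X_{\le\mu}(b)$ in the affine Grassmannian of $G$ has dimension at most $\<\rho,\mu\>$.
\end{theorem}

The second follows from the description in \cite{RTW} of the ramified unitary Rapoport--Zink spaces of signature $(1,g-1)$.

\begin{theorem}\label{thm:RTW}
Let $p$ be odd and let $E/\BQ_p$ be a ramified quadratic extension with uniformizer $\pi$. Suppose that $E$ acts on a polarized isocrystal $N$ of genus $g$, and that $*$ induces the nontrivial automorphism of $E$. Then the set of $O_E$-stable $M\in X(N)$ such that $\pi$ has rank at most one on $M/VM$ has dimension at most $\fl{g/2}$.
\end{theorem}

\subsection{The operator $F-V$}

\begin{lemma}\label{lem:lang}
Let $\theta$ be a $\s^j$-linear automorphism of slope zero of a finite-dimensional $L$-vector space $N$, with $j\ge1$. Let $M,S$ be lattices with $M+\theta M\subseteq S$. Then $\theta-1$ is surjective on $N$, and
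$$\dim\bigl(\{x\in N\mid(\theta-1)x\in S\}/M\bigr)=\leng(S/M).$$
\end{lemma}
\begin{proof}
The space $N$ has a basis of $\theta$-fixed vectors, so $\theta-1$ is surjective. Choose a $\theta$-stable lattice $\La\subseteq M$. On $N/\La$, the map $\theta-1$ is surjective with countable kernel. So the preimage of $S/\La$ has dimension $\leng(S/\La)$. Now divide by $M/\La$.
\end{proof}

For a Dieudonn\'e lattice $M$ in a polarized isocrystal $N$ of genus $g$, set
$$\CE(M)=\{x\in N\mid(F-V)x\in M\}/M.$$
Taking $\theta=\t$ and $S=V^{-1}M$, we get
\begin{equation}\label{eq:E}
\dim\CE(M)=g.
\end{equation}

\begin{lemma}\label{lem:kernel}
Let $M'\subseteq M$ be Dieudonn\'e lattices in $N$, and let $K$ be the kernel of $F-V$ on $M/M'$.
\begin{enumerate}
\item We have $\dim K\le g$. If equality holds, then $\La=\bigcap_{i\in\BZ}\t^iM$ contains $V^{-1}M'$.
\item If $pM\subseteq M'$, then $\dim K\le\dim\ker(V|_{M/M'})$.
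\end{enumerate}
\end{lemma}
\begin{proof}
(1) The bound holds since $K\subseteq\CE(M')$. Suppose that $\dim K=g$. Let $S=V^{-1}M'$, let $\tilde K\subseteq M$ be the preimage of $K$, and choose a $\t$-stable lattice $\La_0\subseteq M'$. The homomorphism $\t-1:\tilde K/\La_0\to S/\La_0$ has finite kernel. Both groups have the same dimension and the target is connected. So it is surjective, and $S\subseteq(\t-1)M+\La$.

Note that $\La$ is the largest $\t$-stable lattice in $M$. If $x\in M$ and $(\t-1)x\in\La$, then $\La+Wx$ is $\t$-stable. Thus $\t-1:M/\La\to N/\La$ is injective.

Assume that $S\not\subseteq\La$, and choose $s\ne0$ in $(S+\La)/\La$ with $ps=0$. For each $t\in k$ there is a unique $x(t)\in M/\La$ with $(\t-1)x(t)=ts$, and $px(t)=0$ by injectivity. The graph of $t\mapsto x(t)$ is a closed subgroup, so this map is a homomorphism of perfect algebraic groups. In a $\t$-fixed basis of $p^{-1}\La/\La$, its coordinates are additive polynomials $x_i\in k[t^{1/p^\infty}]$ with
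$$x_i^{p^2}-x_i=s_it.$$
If $x_i\ne0$, the left hand side has at least two terms. Hence all $x_i$ vanish and $s=0$, a contradiction.

(2) Choose a basis of $M/M'$, and let $A_F,A_V$ be the matrices of $F,V$. After the substitution $z=w^{(p)}$, the equation $Fz=Vz$ reads $A_Fw^{(p^2)}=A_Vw$. The tangent space of this group scheme is $\ker A_V$.
\end{proof}

\section{The excess function}

\subsection{Definition}
Let $N$ have genus $g\ge1$. The \emph{excess} of a subset $Y\subseteq X(N)$ is
$$\ex(Y)=\dim Y-\fl{(g-1)^2/4}.$$
We will often use the identities
$$\fl{g^2/4}-\fl{(g-1)^2/4}=\fl{g/2},\qquad \fl{g^2/4}-\fl{(g-2)^2/4}=g-1.$$
Since $\dim X(N)=\fl{g^2/4}$, we always have $\ex(Y)\le\fl{g/2}$.

\subsection{Removing a hyperbolic summand}\label{sec:hyp}
Let $g\ge2$. By the uniqueness of polarized isocrystals, there is a decomposition into subisocrystals
\begin{equation}\label{eq:hyp}
N=N'\oplus\bar N\oplus N'',
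\end{equation}
where $N'$ and $N''$ are totally isotropic of dimension two and $\bar N=(N'\oplus N'')^\perp$.

Let $M\in X(N)$. Set $M'=M\cap N'$, let $\bar M$ be the projection of $M\cap(N'\oplus\bar N)$ to $\bar N$, and let $M''$ be the projection of $M$ to $N''$. Then $\bar M\in X(\bar N)$, and $M'$, $M''$ are dual Dieudonn\'e lattices. There are countably many possibilities for $M''$. For each of them we fix $e$ with $\t e=e$ and $M''=We+WFe$.

The lattice $M$ contains an element
$$v=e+x+y,\qquad x\in\bar N,\ y\in N'.$$
The class of $x$ modulo $\bar M$ is determined by $M$. Since $Fe=Ve$, we have $(F-V)x\in\bar M$.

\begin{proposition}\label{prop:fibration}
Fix $M''$ and $\bar M\in X(\bar N)$. On the set of $M\in X(N)$ with these invariants, the map $M\mapsto x\in\CE(\bar M)$ is surjective, and all its fibers have dimension one.
\end{proposition}
\begin{proof}
Fix $x\in\bar N$ with $(F-V)x\in\bar M$. For $y\in N'$ and $v=e+x+y$, set
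$$M_x=\{u\in N'\oplus\bar M\mid\psi(u,v),\psi(u,Fv)\in W\}.$$
This module is independent of $y$, and it is an extension of $\bar M$ by $M'$. If $M\in X(N)$ has the given invariants and contains $v$, then self-duality gives $M\cap(N'\oplus\bar N)=M_x$. Hence
\begin{equation}\label{eq:M}
M=Wv+WFv+M_x,
\end{equation}
and
\begin{equation}\label{eq:v}
\psi(v,Fv)\in W,\qquad\psi(v,F^2v)\in W.
\end{equation}

Conversely, assume \eqref{eq:v} and define $M$ by \eqref{eq:M}. Then $\psi$ is integral on $M$, and $M$ has the same volume as $M'\oplus\bar M\oplus M''$. So $M$ is self-dual. The element $u_0=(F-V)v$ lies in $N'\oplus\bar M$. Since $\psi(Vv,v)^\s=\psi(v,Fv)$ and $\psi(Vv,Fv)^\s=\psi(v,F^2v)$, it lies in $M_x$. Thus $Vv\in M$, and also $VFv=pv\in M$. For $u\in M_x$, we have $Vu\in N'\oplus\bar M$ and
$$\psi(Vu,v)^\s=\psi(u,Fv)\in W,\qquad \psi(Vu,Fv)=p\,\psi(u,v)^{\s^{-1}}+\psi(Vu,u_0)\in W.$$
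Therefore $VM\subseteq M$, and $FM\subseteq M$ by duality.

So the fiber over $x$ is the set of $y\in N'/M'$ satisfying \eqref{eq:v}. Define $f\in N'$ by $\psi(e,f)=0$ and $\psi(Fe,f)=1$. Then $\t f=f$, $\psi(e,Ff)=1$, $\psi(Fe,Ff)=0$ and $M'=Wf+WFf$. For $y=y_0f+y_1Ff$, we compute
\begin{align*}
\psi(v,Fv)&=\psi(x,Fx)+y_0^\s-y_0,\\
\psi(v,F^2v)&=\psi(x,F^2x)+p(y_1^{\s^2}-y_1).
\end{align*}
By Lemma \ref{lem:lang}, the admissible $y_0\in L/W$ form a nonempty set of dimension zero, and the admissible $y_1\in L/W$ form a set of dimension one.
\end{proof}

\subsection{Automorphisms of order $p$}\label{sec:orderp}
Let $\g$ be an automorphism of $N$ of order $p$. We have the orthogonal decomposition
$$N=N_0\oplus N_1,\qquad N_0=\ker(\g-1),\quad N_1=(\g-1)N.$$
We say that $\g$ has \emph{type $(m,n)$} if $N_1$ has genus $m\ge1$ and $N_0$ has genus $n\ge0$. Let $\ex(m,n)$ be the maximum of $\ex(X(N)^\g)$ over all $\g$ of this type. Let $\pi$ be the restriction of $\g-1$ to $N_1$. It acts as a uniformizer of $\BZ_p[\zeta_p]$, and $\pi^*=-\g^{-1}\pi$.

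For $M\in X(N)$, set $M_i=M\cap N_i$. The projection of $M$ to $N_i$ is $M_i^\vee$. So $M/(M_0\oplus M_1)$ is the graph of an isomorphism $M_0^\vee/M_0\cong M_1^\vee/M_1$ commuting with $F$ and $V$. Moreover $(\g-1)M=\pi M_1^\vee$. Hence
\begin{equation}\label{eq:stable}
\g M=M\iff\pi M_1^\vee\subseteq M_1\iff\psi(\pi M_1^\vee,M_1^\vee)\subseteq W.
\end{equation}

For $M\in X(N)^\g$, define
$$H(M)=M_1^\vee/M_1,\qquad P(M)=M_1/\pi M_1^\vee.$$
These are $k$-vector spaces with operators $F$ and $V$. The dimension of $H(M)$ is even, because $\psi$ is alternating, and
$$\dim H(M)+\dim P(M)=2m/(p-1).$$
We have $H(M)=0$ if and only if $M=M_0\oplus M_1$. The formula
$$\<z,z'\>=\psi(z,\pi^{-1}z')\in p^{-1}W/W\cong k$$
defines a perfect pairing on $P(M)$, for which $F$ and $V$ are adjoint. It is symmetric, since $\psi(z',\pi^{-1}z)=\psi(z,\pi^{-1}z')+\psi(z,z')$. For $p=2$ we have $\pi=-2$, and the pairing is alternating. Set
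$$Q(M)=\{z\in P(M)\mid Fz=Vz\text{ and }kz+kFz\text{ is totally isotropic}\}.$$

Suppose that $n\ge2$, and choose \eqref{eq:hyp} with $N',N''\subseteq N_0$. Then $\bar N=\bar N_0\oplus N_1$, and $\g$ has type $(m,n-2)$ on $\bar N$. For $M\in X(N)$, let $x_1$ be the $N_1$-component of the element $x$ of \S\ref{sec:hyp}. By \eqref{eq:M},
\begin{equation}\label{eq:M1}
M_1^\vee=\bar M_1^\vee+Wx_1+WFx_1.
\end{equation}

\begin{proposition}\label{prop:fixed}
The map $M\mapsto\bar M$ sends $X(N)^\g$ onto $X(\bar N)^\g$. Its fiber over $\bar M$ maps onto $Q(\bar M)$ by $M\mapsto z(M):=\pi x_1$, and all fibers of the latter map have dimension $n-1$. If $z(M)\ne0$, then $\dim H(M)>\dim H(\bar M)$.
\end{proposition}
\begin{proof}
We may fix $M''$. Insert \eqref{eq:M1} into the last condition of \eqref{eq:stable}. We find that $M$ is $\g$-stable if and only if $\bar M$ is $\g$-stable, the element $z=\pi x_1$ lies in $\bar M_1$, and $z,Fz$ span a totally isotropic subspace of $P(\bar M)$. Since $(F-V)x_1\in\bar M_1^\vee$, we then have $z\in Q(\bar M)$.

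Conversely, let $z\in\bar M_1$ represent an element of $Q(\bar M)$, and set $x_1=\pi^{-1}z$. Then $(F-V)x_1\in\bar M_1^\vee$, so $u+(F-V)x_1\in\bar M$ for some $u\in\bar N_0$. By Lemma \ref{lem:lang}, we may write $u=(F-V)x_0$ with $x_0\in\bar N_0$. Then $x_0+x_1\in\CE(\bar M)$ gives rise to $z$.

Two elements of $\CE(\bar M)$ give the same element of $Q(\bar M)$ if and only if their difference has a representative in $\bar N_0$, that is, lies in $\CE(\bar M_0)$. This group has dimension $n-2$ by \eqref{eq:E}. Now Proposition \ref{prop:fibration} gives the statement on fibers. Surjectivity onto $X(\bar N)^\g$ follows because $0\in Q(\bar M)$. The last assertion follows from \eqref{eq:M1}.
\end{proof}

We will use the proposition in the following form. Let $Y\subseteq X(N)^\g$, with image $\bar Y$. Suppose that on each fiber of $Y\to\bar Y$, the values $z(M)$ lie in a set of dimension at most $q$. Then $\dim Y\le\dim\bar Y+n-1+q$, that is,
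\begin{equation}\label{eq:step}
\ex(Y)\le\ex(\bar Y)+q-(m-1).
\end{equation}

The next lemma will be used when $n=1$.

\begin{lemma}\label{lem:n=1}
Let $n=1$ and $M\in X(N)^\g$. Then either $H(M)=0$, or $\dim H(M)=2$ and $FH(M)=VH(M)$ is a line killed by $F$ and $V$. The fibers of $M\mapsto M_1$ on $X(N)^\g$ have dimension at most one.
\end{lemma}
\begin{proof}
There are countably many possibilities for $M_0^\vee=We+WFe$, where $Fe=Ve$. The module $H(M)\cong M_0^\vee/M_0$ is killed by $p$ and has even dimension. So it is $0$ or $M_0^\vee/pM_0^\vee$. In the second case, the gluing isomorphism is determined by the image of $e$. This image lies in the kernel of $F-V$ on $H(M)$, which has dimension at most one by Lemma \ref{lem:kernel}(2).
\end{proof}

\section{Fixed point sets}

\subsection{Order prime to $p$}

\begin{proposition}\label{prop:tame}
Let $g\ge2$, and let $\g\ne\pm1$ have finite order prime to $p$. Then $\ex(X(N)^\g)\le0$.
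\end{proposition}
\begin{proof}
Every $\g$-stable lattice $M$ is the direct sum of its eigenlattices $M_\zeta$. Suppose first that $1$ or $-1$ is an eigenvalue. Its eigenspace and the orthogonal complement are polarized isocrystals, of genera $m,n\ge1$ with $m+n=g$. Hence
$$\dim X(N)^\g\le\fl{m^2/4}+\fl{n^2/4}\le\fl{(g-1)^2/4}.$$

Suppose now that $\pm1$ are not eigenvalues, and fix $M\in X(N)^\g$. The lattices $M_\zeta$ and $M_{\zeta^{-1}}$ are dual, and $M_\zeta$ and $M_{\zeta^p}$ have the same rank. So there is a $\s$-linear bijection $\s_0$ of $M$ which commutes with $\g$ and satisfies $\psi(\s_0x,\s_0y)=\psi(x,y)^\s$. It defines a $\BZ_p$-structure on $M$. The centralizer $G$ of $\g$ in $\mathrm{GSp}(M)$ is then a reductive group over $\BZ_p$, with
$$G_W\cong\mathbb G_m\times\prod_j\mathrm{GL}_{r_j},\qquad\sum_jr_j=g.$$
We have $F=b\s_0$ with $b\in G(L)$, and every $\g$-stable self-dual lattice lies in the $G(L)$-orbit of $M$. Thus $X(N)^\g$ embeds in a finite union of varieties $X_{\le\mu}(b)$ with $\mu$ minuscule. For such $\mu$,
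$$\<2\rho,\mu\>\le\sum_j\fl{r_j^2/4}\le\fl{g^2/4}\le2\fl{(g-1)^2/4}+1.$$
The statement follows from Theorem \ref{thm:dim}.
\end{proof}

\subsection{The ramified quadratic case}\label{sec:quad}
In this subsection, we assume that either $p=2$ and $\g^2+1=0$, or $p=3$ and $\g^2+\g+1=0$. Then $\pi=\g-1$ is a uniformizer of the ramified quadratic field $E=\BQ_p(\g)$, and $\pi\pi^*=p$.

Set $\varphi=\pi^{-1}F$. This operator has slope zero and satisfies $\psi(\varphi x,\varphi y)=\psi(x,y)^\s$ and $V=\pi^*\varphi^{-1}$. Its fixed points form a $g$-dimensional $E$-vector space $C$, on which $\psi$ is the trace of a skew-hermitian form. For $M\in X(N)^\g$, set
$$r(M)=\leng\bigl(M/(M\cap\varphi M)\bigr).$$
This is the rank of $F$ and of $V$ on $M/\pi M$, and also the rank of $\pi$ on $M/VM$. Since $FV=0$ on $M/\pi M$, we have $2r(M)\le g$. The lattices with $r(M)=0$ come from lattices in $C$, so they form a countable set.

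If $g\ge3$, then $C$ contains a hyperbolic plane, as does every hermitian space of dimension at least three over a $p$-adic field. This gives a $\g$-stable decomposition \eqref{eq:hyp}.

\begin{lemma}\label{lem:quad}
For $g\ge3$, the fiber of $X(N)^\g\to X(\bar N)^\g$ over $\bar M$ has dimension at most $g-1-r(\bar M)$.
\end{lemma}
\begin{proof}
Fix $M''$, and write $M''=W[\g]c$ with $c\in C$. Choose $c+w+y\in M$ with $w\in\bar N$ and $y\in N'$. As $M$ is a $W[\g]$-module, the class of $w$ modulo $\bar M$ determines the class $x$ of \S\ref{sec:hyp}. Both $F-\pi$ and $V-\pi^*$ preserve $M$ and kill $c$. Hence they send $w$ into $\bar M$, which means that
$$(\varphi-1)w\in\pi^{-1}(\bar M\cap\varphi\bar M).$$
The lattice on the right contains $\bar M+\varphi\bar M$. By Lemma \ref{lem:lang}, the possible classes $w$ form a set of dimension at most $g-2-r(\bar M)$. Now apply Proposition \ref{prop:fibration}.
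\end{proof}

\begin{proposition}\label{prop:quad}
\begin{enumerate}
\item If $p=2$, then $\ex(X(N)^\g)\le1$.
\item If $p=3$, then the subsets of $X(N)^\g$ defined by $r=0$, $r=1$ and $r\ge2$ have dimension at most
$$0,\qquad\fl{g/2},\qquad\fl{(g-2)^2/4}+2,$$
respectively.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) This is clear for $g\le3$. Let $g\ge4$. By Lemma \ref{lem:quad} and induction, the subset with $r(\bar M)\ge1$ has excess at most one. The subset with $r(\bar M)=0$ has dimension at most $g-1\le\fl{(g-1)^2/4}+1$.

(2) The first bound was noted above, and the second is Theorem \ref{thm:RTW}. For the third, we may assume that $g\ge4$. By Lemma \ref{lem:quad} and induction, the subsets with $r(\bar M)=0$, $r(\bar M)=1$ and $r(\bar M)\ge2$ have dimension at most
$$g-1,\qquad\fl{g/2}+g-3,\qquad\fl{(g-4)^2/4}+g-1=\fl{(g-2)^2/4}+2.$$
The first number is at most the second. The third minus the second equals $(t-2)(t-3)$ for $g=2t$, and $(t-2)^2$ for $g=2t+1$. So the third is the largest.
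\end{proof}

\subsection{Order $p\ge5$}

\begin{proposition}\label{prop:5}
If $p\ge5$, then $\ex(m,n)\le0$ for all types $(m,n)$.
\end{proposition}
\begin{proof}
Write $m=ds$, where $d=(p-1)/2\ge2$ and $s$ is the dimension of $N_1$ over $L(\zeta_p)$. We have $\dim Q(M)\le\dim P(M)\le s\le m-1$ for every $M$. By \eqref{eq:step}, we may assume that $n\le1$.

The operator $\varphi=\pi^{-d}F$ on $N_1$ has slope zero, and $\pi^dM_1\subseteq\varphi M_1\subseteq\pi^{-d}M_1$. So $M_1$ lies in the variety $X_{\le\mu}(1)$ for $\mathrm{GL}_s$ over $\BQ_p(\zeta_p)$. Here $\mu$ has $\fl{s/2}$ entries $d$, $\fl{s/2}$ entries $-d$, and an entry $0$ if $s$ is odd. By Theorem \ref{thm:dim} and Lemma \ref{lem:n=1},
$$\dim X(N)^\g\le d\fl{s^2/4}+n.$$
For $s\ge2$ we have $ds^2\le(ds-1)^2$. Hence $d\fl{s^2/4}\le\fl{(m-1)^2/4}$ for all $s\ge1$. Finally $\fl{(m-1)^2/4}+n\le\fl{(m+n-1)^2/4}$, as $m\ge2$.
\end{proof}

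\subsection{Order $p=3$}

\begin{proposition}\label{prop:3}
Let $p=3$. Then $\ex(m,n)\le1$ for all types, and $\ex(m,n)\le0$ unless $(m,n)$ is $(2,0)$, $(2,2)$ or $(4,0)$.
\end{proposition}
\begin{proof}
We first consider $n=0$. If $m\le3$, then $r\le1$, so $\dim X(N)^\g\le\fl{m/2}$. If $m\ge4$, then $\dim X(N)^\g\le\fl{(m-2)^2/4}+2$ by Proposition \ref{prop:quad}(2), so the excess is at most $2-\fl{(m-1)/2}$. This gives the claim for $n=0$.

Next let $n=1$. We must show that $\dim X(N)^\g\le\fl{m^2/4}$. This is clear for the subset with $H(M)=0$. Suppose that $H(M)\ne0$, and let $D\subseteq M_1^\vee$ be the preimage of the line $FH(M)$. By Lemma \ref{lem:n=1}, we have $D\in X(N_1)^\g$ and $\pi D+FD\subseteq M_1$. Write $M_1^\vee=D+Wu$. Then $Fu\in D$ and $Fu\notin M_1$.

Let $z$ be the class of $\pi u$ in $P=D/\pi D$. It is a nonzero isotropic vector in $\ker F=(VP)^\perp$. We claim that $z\notin VP$. Otherwise $u=\pi^{-1}Vu'+u''$ with $u',u''\in D$, and then $Fu=\pi^*u'+Fu''\in M_1$, which is false. Therefore the nondegenerate quadratic space $(VP)^\perp/VP$ is nonzero. It follows that the isotropic cone in $(VP)^\perp$ has dimension $m-r(D)-1$.

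The lattice $M_1$ is determined by $D$ and the line $kz$, and the fibers of $M\mapsto M_1$ have dimension at most one. So the lattices $M$ with given $D$ form a set of dimension at most $m-r(D)-1$. By Proposition \ref{prop:quad}(2), the cases $r(D)=0$, $r(D)=1$ and $r(D)\ge2$ contribute at most
$$m-1,\qquad\fl{m/2}+m-2,\qquad\fl{(m-2)^2/4}+m-1.$$
Each of these numbers is at most $\fl{m^2/4}$.

Now let $n\ge2$. The set $Q(\bar M)$ lies in the isotropic cone of a nondegenerate quadratic space of dimension at most $m$. So $\dim Q(\bar M)\le m-1$, and \eqref{eq:step} gives $\ex(m,n)\le\ex(m,n-2)$. It remains to show that $\dim X(N)^\g\le6$ for the types $(4,2)$ and $(2,4)$.

For type $(4,2)$, Lemma \ref{lem:kernel}(2) gives $\dim Q(\bar M)\le4-r(\bar M)$. The subsets with $r(\bar M)=0,1,2$ have dimension at most $0,2,3$. By Proposition \ref{prop:fixed}, their preimages have dimension at most $5,6,6$.

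For type $(2,4)$, the fiber over $\bar M$ has dimension $3+\dim Q(\bar M)$. The subset with $H(\bar M)=0$ has dimension at most $2$, and on it $\dim Q(\bar M)\le1$. Its complement has dimension at most $3$, since $\ex(2,2)\le1$, and on it $P(\bar M)=0$. In both cases the preimage has dimension at most $6$.
\end{proof}

\subsection{Order $p=2$}
In this subsection, $p=2$ and $\g$ is an involution of type $(m,n)$. Then $P(M)=M_1/2M_1^\vee$, and $\dim Q(M)\le m$ by Lemma \ref{lem:kernel}(1). By \eqref{eq:step}, the excess can grow only over the subset
$$B(m,n)=\{M\in X(N)^\g\mid\dim Q(M)=m\},$$
and only by one.

\begin{lemma}\label{lem:B}
We have $\ex(B(m,n))\le1$ for all types, and $\ex(B(m,n))\le0$ unless $(m,n)$ is $(2,0)$, $(2,2)$ or $(4,0)$.
\end{lemma}
\begin{proof}
Let $M\in B(m,n)$ and $\La=\bigcap_i\t^iM_1$. Lemma \ref{lem:kernel}(1), applied to $2M_1^\vee\subseteq M_1$, gives $FM_1^\vee\subseteq\La$. Since $\La^\vee=\sum_i\t^iM_1^\vee$, we get
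$$F\La^\vee\subseteq\La\subseteq\La^\vee.$$
In other words, $\La$ is a vertex lattice in $N_1$. There are countably many such $\t$-stable lattices. So it suffices to fix $\La$ and to bound the excess of
$$Y_n=\{M\in X(N)^\g\mid\La\subseteq M\}=\{M\in X(N)^\g\mid M_1^\vee\subseteq\La^\vee\}.$$

Suppose first that $F\La^\vee\ne\La$. Then $F\La\not\subseteq2\La^\vee$. So the sesquilinear form $\psi(u,Fu')$ on the $\t$-fixed vectors of $\La$ is nonzero modulo $2$. A nonzero sesquilinear form over $\mathbb F_4$ has a non-isotropic vector. Thus $\psi(u,Fu)$ is a unit for some $\t$-fixed $u\in\La$. Then $Wu+WFu$ is a self-dual Dieudonn\'e lattice of genus one, and it is an orthogonal summand of every $M\in Y_n$. Hence $\ex(Y_n)\le0$.

Suppose now that $F\La^\vee=\La$. Then $\La^\vee/\La$ is a symplectic space of dimension $m=2t$, and $F$ kills $H(M)$ for every $M\in Y_n$. If $n\le1$, then $H(M)=0$ by Lemma \ref{lem:n=1}, and $M_1/\La$ is a Lagrangian subspace. Hence
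$$\ex(Y_0)\le\tfrac12t(t+1)-t(t-1),\qquad\ex(Y_1)\le\tfrac12t(t+1)-t^2\le0.$$
The first bound equals $1$ for $t=1,2$, and it is at most $0$ for $t\ge3$.

Let $n\ge2$ and $M\in Y_n$. By \eqref{eq:M1}, we have $\bar M\in Y_{n-2}$ and $z(M)\in2\La^\vee/2\bar M_1^\vee$. This space has dimension $t-h$, where $2h=\dim H(\bar M)$. By \eqref{eq:step}, over the subset with given $h$ the excess increases by at most $1-t-h$. So $\ex(Y_n)\le\ex(Y_{n-2})$ in all cases, and $\ex(Y_2)\le0$ if $t=2$.

Finally let $t=1$. The subset of $Y_2$ with $h=0$ has dimension at most $2$, hence excess at most $0$. The subset with $h=1$ has excess at most $1$, and there $1-t-h=-1$. Therefore $\ex(Y_4)\le0$.
\end{proof}

\begin{proposition}\label{prop:2}
Let $p=2$ and $m,n\ge1$. Then $\ex(m,n)\le2$, and $\ex(m,n)\le1$ unless $(m,n)$ is $(2,2)$, $(2,4)$ or $(4,2)$.
\end{proposition}
\begin{proof}
Replacing $\g$ by $-\g$ exchanges $m$ and $n$, and changes neither $X(N)^\g$ nor $\dim H(M)$. So we may assume that $m\le n$. We argue by induction on $g=m+n$. For $n\le2$, the bound $\ex\le\fl{g/2}$ suffices. For $n\ge3$, \eqref{eq:step} gives
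$$\ex(m,n)\le\max\{\ex(m,n-2),\ \ex(B(m,n-2))+1\}.$$
By Lemma \ref{lem:B}, this completes the inductive step unless $(m,n)$ is $(2,6)$ or $(4,4)$.

To treat these two types, we first show the following.

\smallskip
(a) For type $(2,4)$, the subset with $\dim H(M)\le2$ has dimension at most $7$, that is, excess at most $1$.
\smallskip

We apply Proposition \ref{prop:fixed}, with $\bar N$ of genus four. The subset with $z(M)=0$ has dimension at most $4+3$. If $z(M)\ne0$ and $\dim H(M)\le2$, then $H(\bar M)=0$. Such $\bar M$ form a set of dimension $2$, and the fibers have dimension at most $3+2$. This proves (a).

Now let $(m,n)$ be $(2,6)$ or $(4,4)$. Up to sign, $\g$ has type $(2,4)$ on $\bar N$. By (a), Lemma \ref{lem:B} and \eqref{eq:step}, the subset of $X(N)^\g$ with $\dim H(\bar M)\le2$ has excess at most $1$. On the complement we have $\dim H(\bar M)=4$. Since $\ex(2,4)\le2$, it suffices by \eqref{eq:step} to show that $\dim Q(\bar M)\le m-2$ there.

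If $m=2$, then $P(\bar M)=0$. If $m=4$, then $\bar N_0$ has genus two, so $H(\bar M)\cong\bar M_0^\vee/2\bar M_0^\vee$. Consider the exact sequence
$$0\longrightarrow H(\bar M)\xrightarrow{\ 2\ }\bar M_1/2\bar M_1\longrightarrow P(\bar M)\longrightarrow0.$$
On the first two terms we have $\ker F=\operatorname{im}V$ and $\ker V=\operatorname{im}F$. By the long exact sequence of the periodic complexes with differentials $F$ and $V$, the same holds on the four-dimensional space $P(\bar M)$. On this space $F$ and $V$ are adjoint, so both have rank two. Now Lemma \ref{lem:kernel}(2) gives $\dim Q(\bar M)\le2$.
\end{proof}

\section{The locus with extra automorphisms}

\subsection{Examples}
We give the families which attain the bounds. For supersingular principally polarized $A_0,A_1$ of dimensions $n,m\ge1$, the involution $\g=(1,-1)$ lies in $\Gamma_{A_0\times A_1}$. So for $p=2$, every type $(m,n)$ with $m,n\ge1$ occurs in \eqref{eq:unif}.

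\begin{example}\label{ex:1}
Let $m=1$. For every $p$, the lattices $M_0\oplus M_1$ with $M_i\in X(N_i)$ form a subset of $X(N)^\g$ of excess $0$.

Let $p=2$ and $g\ge3$. For $\bar M=\bar M_0\oplus\bar M_1$, the set $Q(\bar M)$ contains the line $F\bar M_1/2\bar M_1$. By Proposition \ref{prop:fixed},
$$\dim X(N)^\g\ge\fl{(g-3)^2/4}+(g-2)+1=\fl{(g-1)^2/4}+1.$$
\end{example}

\begin{example}\label{ex:2}
Let $p=2$ and $m=2$. The lattices $D\in X(N_1)$ with $FD\ne VD$ form a set of dimension one. For such $D$, the module $P=D/2D$ is generated under $F$ and $V$ by one element $u$. It has the basis $u,Fu,Vu,F^2u$. The line $kF^2u=kV^2u$ is killed by $F$ and $V$, and its orthogonal complement is $FP+VP$.

The map $F-V$ sends the three-dimensional space $FP+VP$ to this line. Its kernel has dimension two and lies in $Q(D)$. By Proposition \ref{prop:fixed}, for type $(2,2)$ we have
$$\dim X(N)^\g\ge1+1+2=4.$$

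Within this family, consider the lattices $M$ with $0\ne z(M)\in kF^2u$. They form a set of dimension $1+1+1=3$. By \eqref{eq:M1}, $P(M)=(FP+VP)/kF^2u$. This is a plane on which $F=V=0$, so $Q(M)=P(M)$. Applying Proposition \ref{prop:fixed} again, for type $(2,4)$ we have
$$\dim X(N)^\g\ge3+3+2=8.$$
In both cases the excess is at least $2$.
\end{example}

\begin{example}\label{ex:3}
Let $p=3$. The elliptic curve $y^2=x^3-x$ is supersingular and has an automorphism of order three. Let $A$ be its fourth power, and let $\g$ act diagonally. The space $C$ of \S\ref{sec:quad} is the sum of four isometric lines. Its discriminant is therefore a norm, and $C$ is the sum of two hyperbolic planes.

Write $C=C'\oplus C''$ with $C',C''$ totally isotropic and $\g$-stable. Choose dual $\g$-stable lattices $\La'\subseteq C'$ and $\La''\subseteq C''$, and set $\La=(\La'\oplus\pi\La'')\otimes_{\BZ_p}W$. Then
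$$\La=\pi\La^\vee=F\La^\vee=V\La^\vee.$$
So every Lagrangian plane in the four-dimensional symplectic space $\La^\vee/\La$ gives a point of $X(N)^\g$. These points form a set of dimension $3$, that is, of excess $1$.
\end{example}

\subsection{Main result}

\begin{theorem}\label{thm:local}
Let $N$ be a polarized isocrystal of genus $g\ge2$, and let $\g\ne\pm1$ be an automorphism of finite order. If $(g,p)\ne(2,3)$, then
$$\dim X(N)^\g\le\fl{(g-1)^2/4}+\epsilon(g,p).$$
\end{theorem}
\begin{proof}
Replacing $\g$ by a power only enlarges the fixed point set. So we may assume that $\g\ne\pm1$ is of one of the following kinds.
\begin{itemize}
\item The order of $\g$ is prime to $p$. Then Proposition \ref{prop:tame} applies.
\item The order of $\g$ is $p$. Then Proposition \ref{prop:5}, \ref{prop:3} or \ref{prop:2} applies.
\item We have $p=2$ and $\g^2=-1$. Then Proposition \ref{prop:quad}(1) applies.\qedhere
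\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $\CS_2$ is a curve, for $g=2$ the theorem says that Oort's conjecture holds for odd $p$ and fails for $p=2$. This is proved in \cite{Ib}; see also \cite{KP}.

Let $g\ge3$. By \eqref{eq:unif} and Theorem \ref{thm:local}, we have $\dim\CZ_g\le\fl{(g-1)^2/4}+\epsilon(g,p)$. The reverse inequality follows from \eqref{eq:unif} and Example \ref{ex:2} for $(g,p)=(4,2),(6,2)$, from Example \ref{ex:3} for $(g,p)=(4,3)$, and from Example \ref{ex:1} in all other cases.
\end{proof}

\subsection{The $(g,p)=(4,2)$ case}\label{sec:42}
In this subsection, we check that $\dim\CZ_4=4$ for $p=2$ without using Propositions \ref{prop:fibration} and \ref{prop:fixed}. The construction is the classical gluing of two principally polarized abelian varieties along their $2$-torsion.

Let $N_0,N_1$ have genus two, and let $D_i\in X(N_i)$ with $FD_i\ne VD_i$. Each $D_i$ moves in a one-dimensional family. Call a generator $u$ of $D_i/2D_i$ \emph{normalized} if
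$$\psi(u,F^2u)=1,\qquad\psi(u,Fu)=0.$$
The first condition can be achieved by scaling. Replacing $u$ by $u+aFu+bVu+cF^2u$ preserves it, and changes $\psi(u,Fu)$ by $a^2+b$. So the normalized generators form a nonempty set of dimension two.

For a normalized generator, the adjointness of $F$ and $V$ gives $\psi(u,Vu)=0$, $\psi(Vu,Fu)=1$ and $V^2u=F^2u$. Thus the matrices of $F$, $V$ and $\psi$ in the basis $u,Fu,Vu,F^2u$ are independent of $D_i$ and $u$. It follows that the isometries $\phi:D_0/2D_0\to D_1/2D_1$ commuting with $F$ and $V$ form a set of dimension two.

For each such $\phi$, set
$$M_\phi=\{(x_0,x_1)\in D_0\oplus D_1\mid\phi(x_0\bmod2)=x_1\bmod2\}.$$
This is a Dieudonn\'e lattice of colength four in $D_0\oplus D_1$, on which $\psi$ is divisible by $2$. So it is self-dual for $\frac12\psi$, and $F^{-1}M_\phi\in X(N_0\oplus N_1)$. It is stable under $\g=(1,-1)$, and it determines the triple $(D_0,D_1,\phi)$. We obtain a subset of $X(N_0\oplus N_1)^\g$ of dimension $1+1+2=4=\dim\CS_4$. By \eqref{eq:unif}, $\CZ_4$ contains an irreducible component of $\CS_4$.

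\end{document}
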